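\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{Note}{\bf Note}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\mathcal R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Ricci curvature rigidity of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g_0)$ be a simply connected irreducible compact symmetric space with Einstein constant $\lambda$, and let $g$ be a metric with $\Ric_g\ge\lambda g$ that coincides with $g_0$ outside a geodesic ball. If $X$ has large dimension and is not a sphere or a real Grassmannian, then $g$ is isometric to $g_0$, even when the radius of the ball is almost the injectivity radius. On complex and quaternionic projective spaces of large dimension it therefore suffices to know $g$ on a thin neighborhood of a hyperplane, or outside a convex set. In every dimension we prove rigidity for balls up to one fifth of the injectivity radius. Examples on $\CP^n$ show that the neighborhood of the hyperplane cannot be arbitrarily thin.
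\end{abstract}

\maketitle

\section{Introduction}

A curvature inequality can force a metric that is symmetric on part of a manifold to be symmetric everywhere. Gromov discovered this for nonpositively curved spaces of higher rank \cite{BGS}. Schroeder and Ziller extended his theorem and treated spaces of compact type under a lower bound for the sectional curvature $\kappa$ \cite{SZ}. For compact spaces of rank one, Connell, Islam, Nguyen and Spatzier proved that a metric with $0\le\kappa\le1$ which is standard outside a convex set is standard \cite{CINS}.

On the round sphere, a lower bound for the Ricci curvature is enough. Hang and Wang showed that a compact $N$-manifold with $\Ric\ge N-1$, whose boundary is convex and isometric to the unit sphere, is a hemisphere \cite{HW}. The corresponding statement for scalar curvature, conjectured by Min-Oo, is false \cite{BMN}. One would like to know whether Ricci curvature also suffices for the other compact symmetric spaces. We show that in large dimension it does, in every rank, and on balls that are far from convex.

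Let $(X,g_0)$ be a simply connected compact symmetric space of dimension $N$ with $\Ric=\lambda g_0$. We scale it to have maximal sectional curvature $1$, so that its injectivity radius is $\pi$ \cite[Chapter 5]{CE}. Call a closed ball $D\subset X$ \emph{Ricci rigid} if, for every complete connected $N$-manifold $(M,g)$ with $\Ric_g\ge\lambda g$, every injective local isometry $X\setminus D\to M$ extends to an isometry $X\to M$. Nothing is assumed about the topology of $M$, and $g$ need not be close to $g_0$. For irreducible $X$ put
\[
L(X)=\begin{cases}
\pi/2&\text{if $X$ is a sphere,}\\
\pi/\sqrt2&\text{if $X$ is a real Grassmannian of rank at least two,}\\
\pi&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $N_0$ with the following property. If $X$ is a simply connected irreducible compact symmetric space with maximal curvature $1$ and dimension at least $N_0$, then every closed ball of radius at most $L(X)-\eps$ in $X$ is Ricci rigid.
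\end{theorem}

The spaces $\CP^n$ and $\HP^n$ have diameter $\pi$, and the complement of a ball of radius $\pi-\eps$ is the $\eps$-neighborhood of a hyperplane. So for large $n$, this neighborhood and the inequality $\Ric\ge\lambda$ determine the whole manifold.

As in \cite{CINS}, a set is called \emph{s-convex} if it contains all minimizing geodesics between its points. We obtain a Ricci curvature counterpart of the main theorem of that paper, for the same class of sets.

\begin{corollary}\label{cor:convex}
For all but finitely many simply connected compact symmetric spaces $(X,g_0)$ of rank one, the following holds. If $D\ne X$ is closed and s-convex, and $g$ is a smooth metric on $X$ with $\Ric_g\ge\lambda g$ and $g=g_0$ on $X\setminus D$, then $g$ is isometric to $g_0$.
\end{corollary}

The proofs in \cite{SZ,CINS} fill in totally geodesic surfaces of extremal curvature, which a Ricci bound does not detect. The proof in \cite{HW} is modelled on functions whose Hessian is a multiple of the metric, and among our spaces these exist only on the sphere. We instead construct a harmonic map $u$ from the unknown region to $X$ which is the identity on the boundary. If $u$ is $1$-Lipschitz, the Bochner formula of Eells and Sampson \cite{ES} shows that it is a local isometry. This use of the formula appears in the work of Lee--Tam \cite{LT} and Lee--Wan \cite{LW}. Their theorems, like the rigidity theorems for area non-increasing maps in \cite{LTW,CLTZ}, assume that a contracting map is given. Our task is to produce one.

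We do so with three estimates. First, the failure of $u$ to be $1$-Lipschitz is bounded by the error in its normal derivative at the boundary. Second, this error is at most $Ce^{-cN}$ times the displacement of $u$ at a fixed depth below the boundary, because geodesic spheres have mean curvature of order $N$. Third, by looking at short chords, this displacement is bounded by the failure of $u$ to be $1$-Lipschitz. All constants are independent of $N$, so for large $N$ the three quantities vanish.

\begin{Note}
Ricci curvature cannot be replaced by scalar curvature when $X$ is not a sphere. A nonzero local solution of $\nabla^2f-(\Delta f)g_0-f\Ric=0$ would force all planes containing $\nabla f$ to have the same positive curvature, so there is none. By a theorem of Corvino \cite{Cor}, the scalar curvature can then be increased by a deformation supported in any given ball.
\end{Note}

We have not estimated $N_0$, and Theorem \ref{thm:main} says nothing about a given space such as $\CP^2$ or the Cayley plane. For smaller balls, a maximum principle at the boundary gives a result in every dimension, in the form considered by Hang and Wang.

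\begin{theorem}\label{thm:alldim}
Let $X$ be a simply connected compact symmetric space with $\Ric=\lambda g_0$ and maximal curvature $1$, and let $B\subset X$ be a closed ball of radius at most $\pi/5$. Let $(\Omega,g)$ be a compact connected manifold with $\Ric_g\ge\lambda g$. If $f:\partial\Omega\to\partial B$ is an isometry and the second fundamental forms satisfy $\II_{\partial\Omega}\ge f^*\II_{\partial B}$, then $f$ extends to an isometry $\Omega\to B$.
\end{theorem}

On the sphere, any neighborhood of an equator determines the metric, however thin it is \cite{HW}. The analogous statement for a hyperplane of $\CP^n$ turns out to be false. In particular, $N_0$ in Theorem \ref{thm:main} has to depend on $\eps$.

\begin{theorem}[See Section \ref{sec:examples}]\label{thm:example}
Let $n\ge2$ and $\eps\in(0,\pi)$ satisfy $\sin^2(\eps/2)<\frac{3}{(n+1)(2n+1)}$. Then there is a smooth metric $g$ on $\CP^n$ with $\Ric_g\ge\lambda g$ which equals $g_0$ on the $\eps$-neighborhood of a hyperplane and is not Einstein.
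\end{theorem}

These examples change the metric on a set much larger than a convex ball, and we expect that no restriction on the dimension is needed for convex sets.

\begin{Conjecture}
Corollary \ref{cor:convex} holds for every simply connected compact symmetric space of rank one.
\end{Conjecture}

\section{Preliminaries}

Throughout, $X$ is a simply connected compact symmetric space of dimension $N$ with $\Ric=\lambda g_0$ and maximal curvature $1$. Thus $0\le\kappa\le1$ and $0<\lambda\le N-1$. We denote its curvature tensor by $\Rm$ and put $\Rm_v=\Rm(\cdot,v)v$. For linear maps, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt norm. On a boundary, $\nu$ is the outer unit normal and $\II(\xi,\xi)=\ip{\nabla_\xi\nu}{\xi}$.

\subsection{Geodesic balls}

Fix $o\in X$ and let $r=d(o,\cdot)$. On $\{r<\pi\}$ define
\[
V=\nabla(r^2/2),\qquad F_s(\exp_ov)=\exp_o(sv)\quad(0\le s\le1).
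\]
For a unit vector $v$, write the eigenvalues of $\Rm_v$ on $v^\perp$ as $\omega_i(v)^2$, where $0\le\omega_i\le1$ and $1\le i\le N-1$. At $\exp_o(rv)$, the principal curvatures of the geodesic sphere and the singular values of $dF_s$ on its tangent space are, respectively,
\begin{equation}\label{eq:sphere}
\omega_i\cot(\omega_ir)\qquad\text{and}\qquad\frac{\sin(s\omega_ir)}{\sin(\omega_ir)},
\end{equation}
interpreted as limits when $\omega_i=0$. The point of the next lemma is that its bounds do not depend on $X$.

\begin{lemma}\label{lem:radial}
Let $\xi$ be a unit tangent vector at a point at distance $r$ from $o$.
\begin{enumerate}
\item If $r\le r_1<\pi$, then $|\nabla_\xi V|$, $|\nabla^2_{\xi,\xi}V|$, $|dF_s(\xi)|$ and $|\nabla dF_s(\xi,\xi)|$ are bounded by a constant depending only on $r_1$.
\item If $0<r\le\pi/5$, $s<1$ and $\Lambda=\sin(sr)/\sin r$, then
\[
|dF_s(\xi)|\le\Lambda<1,\qquad|\nabla dF_s(\xi,\xi)|<(1-\Lambda)\cot r.
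\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le\Rm_V\le r^2$ and $\nabla V=h(\Rm_V)$, where
\[
h(z)=\sqrt z\cot\sqrt z=1-\sum_{j\ge1}c_jz^j,\qquad c_j>0,\quad|z|<\pi^2.
\]
Hence $r\cot r\le\nabla V\le1$. Since $\Rm$ is parallel,
$\nabla_\xi(\Rm_V)=\Rm(\cdot,\nabla_\xi V)V+\Rm(\cdot,V)\nabla_\xi V$.
This operator is symmetric, and it has norm at most $2r|\nabla_\xi V|$ because $0\le\kappa\le1$. Differentiating the series term by term gives
$\|\nabla_\xi\nabla V\|\le2r|h'(r^2)|\,|\nabla_\xi V|$.

The maps $F_{e^{-t}}$ form the flow of $-V$. Put $\rho=e^{-t}r$, $J=dF_{e^{-t}}(\xi)$ and $K=\nabla dF_{e^{-t}}(\xi,\xi)$. Then $J(0)=\xi$, $K(0)=0$ and
\[
\nabla_tJ=-\nabla_JV,\qquad\nabla_tK=-\nabla_KV-\nabla^2_{J,J}V-\Rm(V,J)J.
\]
With $Q(\rho)=1+2|h'(\rho^2)|\max(1,|\rho\cot\rho|)$ it follows that
\[
|J|'\le-(\rho\cot\rho)|J|,\qquad|K|'\le-(\rho\cot\rho)|K|+\rho Q(\rho)|J|^2.
\]
Since $(\sin\rho)'=-(\rho\cot\rho)\sin\rho$, integration yields, with $\Lambda=\sin(sr)/\sin r$,
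\[
|dF_s(\xi)|\le\Lambda,\qquad|\nabla dF_s(\xi,\xi)|\le\Lambda\int_{sr}^rQ(\rho)\frac{\sin\rho}{\sin r}\,d\rho.
\]
This proves (1). On $(0,\pi/5]$ the function $Q(\rho)=1+\sin^{-2}\rho-\rho^{-1}\cot\rho$ is increasing and less than $1.71$. Using $\sin\rho\le\tan r\cos\rho$, we bound the last integral by $1.71(1-\Lambda)\tan r$. Now (2) follows from $1.71\tan^2(\pi/5)<1$.
\end{proof}

\subsection{Harmonic maps}

Let $(\Omega,g)$ be a compact connected $N$-manifold with nonempty boundary and $\Ric_g\ge\lambda g$. All maps are smooth up to the boundary.

\begin{definition}
Let $a_1\ge\dots\ge a_N$ be the eigenvalues of $u^*g_0$ with respect to $g$. The \emph{excess} of $u:\Omega\to X$ is the function $E_u=\sum_i\max(a_i-1,0)$.
\end{definition}

Note that $\|du\|^2\le1+E_u$ and $|du|^2\le N+E_u$. Also
\begin{equation}\label{eq:kyfan}
E_u(x)=\max_{W\subset T_x\Omega}\tr_W(du^*du-1)=\max_{W\subset T_{u(x)}X}\tr_W(du\,du^*-1),
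\end{equation}
where $W$ runs over linear subspaces. Differential inequalities for continuous functions are meant in Calabi's barrier sense.

\begin{lemma}\label{lem:bochner}
If $u$ is harmonic, then $\Delta E_u\ge-2(\lambda+E_u)E_u$. If moreover $\|du\|\le1$ everywhere, then $\|du\|^2$ and $|du|^2$ are subharmonic.
\end{lemma}

\begin{proof}
At an interior point $x$ choose orthonormal bases with $du(e_i)=\sqrt{a_i}f_i$, and extend the $e_i$ by parallel transport along geodesics from $x$. Put $\kappa_{ij}=\ip{\Rm(f_i,f_j)f_j}{f_i}\in[0,1]$, so that $\sum_j\kappa_{ij}=\lambda$. The Bochner formula gives, at $x$,
\begin{align*}
\tfrac12\Delta|du(e_i)|^2&=|\nabla du(e_i,\cdot)|^2+a_i\Ric_g(e_i,e_i)-a_i\sum_j\kappa_{ij}a_j\\
&\ge a_i\sum_j\kappa_{ij}(1-a_j).
\end{align*}
The second assertion follows. For the first, let $I=\{i:a_i>1\}$. By \eqref{eq:kyfan}, the function $\sum_{i\in I}(|du(e_i)|^2-1)$ touches $E_u$ from below at $x$. Its Laplacian at $x$ is at least
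\[
-2\sum_{j\in I}(a_j-1)\sum_{i\in I}a_i\kappa_{ij}\ge-2E_u(\lambda+E_u).\qedhere
\]
\end{proof}

We will find harmonic maps by the continuity method. Let $\mu_1(\Omega)$ be the first Dirichlet eigenvalue.

\begin{lemma}\label{lem:continuity}
Let $f_s:\partial\Omega\to X$, $s\in[0,1]$, be a smooth family.
\begin{enumerate}
\item A sequence of harmonic maps with boundary values in this family and with uniformly bounded differentials has a smoothly convergent subsequence.
\item Let $u$ be harmonic with boundary values $f_s$, and suppose that everywhere $\min(|du|^2,\lambda\|du\|^2)<\mu_1(\Omega)$. For $s'$ near $s$ there are harmonic maps with boundary values $f_{s'}$ which tend to $u$ in $C^2$ as $s'\to s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $X$ isometrically in a Euclidean space. A harmonic map satisfies $\Delta u=A(u)(du,du)$, so (1) follows from the global $W^{2,p}$ and Schauder estimates. For (2), the linearized equation at $u$ has the quadratic form
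\[
\int_\Omega|\nabla Y|^2-\sum_i\ip{\Rm(Y,du(e_i))du(e_i)}{Y}.
\]
The sum is at most $\min(|du|^2,\lambda\|du\|^2)|Y|^2$. By Kato's inequality, the form is positive definite on vector fields $Y$ along $u$ that vanish on $\partial\Omega$. The implicit function theorem in $C^{2,\alpha}$ therefore applies.
\end{proof}

\subsection{Convex subsets of projective spaces}

This subsection is needed only for Corollary \ref{cor:convex}. Let $X=\CP^n$ or $\HP^n$ with $n\ge2$. We represent points by unit vectors, so that $|\ip xy|=\cos(d(x,y)/2)$, and write $\Pi_x$ for the orthogonal projection onto the line $x$. A \emph{convex body} is a closed s-convex set with nonempty interior in which no two points are orthogonal.

By \cite[Proposition 2.8]{CINS}, a closed s-convex proper subset with nonempty interior meets each totally geodesic sphere of curvature $1$ inside an open hemisphere. Two orthogonal points are antipodal on such a sphere, so every such subset is a convex body.

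\begin{lemma}\label{lem:halfspace}
Let $x,y$ realize the diameter of a convex body $D$. There is an orthonormal basis $p_+,p_-$ of the span of $x,y$ such that $|\ip{p_+}z|\ge|\ip{p_-}z|$ for all $z\in D$.
\end{lemma}

\begin{proof}
Write $y=x\cos\phi+y'\sin\phi$, where $y'\perp x$ and $0<\phi<\pi/2$, and put $p_\pm=(x\pm y')/\sqrt2$. Represent $z\in D$ so that $\ip xz>0$. Along the segment from $x$ to $z$, the function $|\ip y\cdot|^2$ is minimal at $x$. Differentiating gives $\operatorname{Re}\ip{y'}z\ge0$, which is the asserted inequality.
\end{proof}

\begin{lemma}\label{lem:triple}
There is $\delta_0>0$, independent of $n$, such that among any three points of a convex body there are two with $|\ip xy|\ge\delta_0$.
\end{lemma}

\begin{proof}
If $x\in D$ and $t\ge0$, the projective transformation $1+t\Pi_x$ moves each point of $D$ along the segment towards $x$. So it maps $D$ into $D$. Letting $t\to\infty$, we see that the interior of $D$ is dense in $D$, and it suffices to consider three interior points. They lie in a totally geodesic $\CP^2$. (In $\HP^n$, make two of their inner products real; the third lies in a subfield isomorphic to $\mathbb C$.)

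If the lemma fails, there are thus convex bodies $D_k\subset\CP^2$ and points $x^i_k\in D_k$ converging to an orthonormal basis $e_1,e_2,e_3$. Passing to subsequences, let $D_\infty$ be the Hausdorff limit of the $D_k$, and let $\varrho_k>0$ be the radius of a largest ball in $D_k$, with center $c_k\to c$.

Let $G$ be the set of points with no zero coordinate. Call a smooth map $\Psi:G\to\CP^2$ \emph{admissible} if, near each compact subset of $G$, it is a $C^1$ limit of maps $\Psi_k$ sending points of $D_k$ to points of $D_k$. The following maps are admissible:
\begin{enumerate}
\item[(a)] the identity, and constant maps with value in $D_\infty$;
\item[(b)] the midpoint of two admissible maps that are nowhere orthogonal;
\item[(c)] $T\Psi$, if $\Psi$ is admissible, $T=\operatorname{diag}(T_1,T_2,T_3)$ with smooth functions $T_i\ge0$ on $G$, and $T\Psi$ vanishes nowhere.
\end{enumerate}
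For (c), note that $t_k^{-1}\prod_i(1+t_kT_i\Pi_{x_k^i})\to T$ if $t_k\to\infty$ slowly enough.

Let $z$ be a limit of the midpoints of the segments joining $x_k^3$ to the midpoint of $x_k^1,x_k^2$. Then $z\in D_\infty\cap G$. After changing the moduli of its coordinates by (c), we have $\ip zc\ne0$. Choose $z_k\in D_k$ converging to $z$, and fix $t$ so large that $(1+t\Pi_z)c\in G$. For suitable constants $s_i\ge0$, the maps $\prod_i(1+s_i\Pi_{x^i_k})\,(1+t\Pi_{z_k})$ converge to a projective transformation sending $c$ to a point $q$ whose coordinates have equal moduli. Multiplying the $e_i$ by unit scalars, we may take $q=[1:1:1]$. Consequently there are $a>0$ and points $q_k\to q$ with $B(q_k,a\varrho_k)\subset D_k$.

\begin{claim*}
For every $m\ge1$, the power map $[z_1:z_2:z_3]\mapsto[z_1^m:z_2^m:z_3^m]$ is admissible.
\end{claim*}

\begin{proof}[Proof of Claim]
For $i\ne j$, let $\Gamma_{ij}$ be the set of smooth $\theta:G\to S^1$ for which $[\theta e_i+e_j]$ is admissible. Then $\Gamma_{ji}=\Gamma_{ij}^{-1}$. By (a) and (c), $\Gamma_{ij}$ contains $1$ and the phase of $z_i/z_j$. Let $i,j,l$ be distinct, $\theta\in\Gamma_{ij}$ and $\theta'\in\Gamma_{jl}$. The midpoint of $[\theta e_i+e_j]$ and $[e_j+\overline{\theta'}e_l]$ is
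\[
[\theta e_i+2e_j+\overline{\theta'}e_l].
\]
It is admissible by (b), and hence $\theta\theta'\in\Gamma_{il}$ by (c). It follows that the six sets $\Gamma_{ij}$ coincide and form a group. So the displayed map can be given the phases of the power map, and (c) adjusts the moduli.
\end{proof}

The power map fixes $q$, and its differential there is multiplication by $m$. Suppose $\varrho_k\to0$ along a subsequence. By the inverse function theorem, the approximating maps send $B(q_k,a\varrho_k)$ onto a set containing a ball of radius $ma\varrho_k/2$, for large $k$. If $m>2/a$, this contradicts the choice of $\varrho_k$. Therefore $D_\infty$ contains a neighborhood of $q$. The images of this neighborhood under the power maps cover $G$, so $D_\infty=\CP^2$. But the inequality of Lemma \ref{lem:halfspace} passes to the limit, and it fails at $p_-$.
\end{proof}

\begin{proposition}\label{prop:jung}
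There is $\eps_0>0$, independent of $n$, such that every convex body in $\CP^n$ or $\HP^n$ lies in a closed ball of radius $\pi-\eps_0$.
\end{proposition}

\begin{proof}
Take $x,y,p_\pm$ from Lemma \ref{lem:halfspace} and let $z\in D$. Since $|\ip xy|\le|\ip xz|$, Lemma \ref{lem:triple} gives $\max(|\ip xz|,|\ip yz|)\ge\delta_0$. Hence
$2|\ip{p_+}z|^2\ge|\ip{p_+}z|^2+|\ip{p_-}z|^2\ge\delta_0^2$.
\end{proof}

\section{Rigidity of large balls in symmetric spaces}\label{sec:large}

Theorem \ref{thm:main} will follow from the next result, in which $X$ may be reducible.

\begin{theorem}\label{thm:general}
For every $\eps\in(0,\frac12)$ there are $\delta>0$ and $N_0$ with the following property. Let $N\ge N_0$ and $L\in[\pi/2,\pi]$. Suppose that for every unit vector $v$, at most $\delta N$ of the numbers $\omega_i(v)$ exceed $\pi/(2L)$. Then $D=\{r\le L-\eps\}$ is Ricci rigid.
\end{theorem}

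Fix $\eps$. In this section, $C$ and $C_1$ denote positive constants that depend only on $\eps$, and $C$ may change from line to line. We assume $\delta\le\eps^2/100$, and take $N$ large in terms of $\eps$ whenever necessary. Lemma \ref{lem:radial}(1) will be used with $r_1=\pi-\eps/4$.

Let $\iota:X\setminus D\to M$ be as in the definition of Ricci rigidity. By Myers' theorem, $M$ is compact. Put
\[
R=L-\eps/2,\qquad\Omega=M\setminus\iota(\{r>R\}).
\]
Then $\Omega$ is a compact manifold with boundary. Through $\iota$ we regard the shell $S=\{L-\eps<r\le R\}$ as a neighborhood of $\partial\Omega=\{r=R\}$ in $\Omega$. Since $M$ and $\partial\Omega$ are connected, so is $\Omega$.

On $S$ we have $1<r\le\pi-\eps/2$, and $\omega\cot(\omega r)$ is decreasing in $\omega\in[0,1]$. It is at least $\frac12\tan(\eps/4)\ge\eps/8$ if $\omega\le\pi/(2L)$, and it is always at least $\cot r\ge-2/\eps$. So \eqref{eq:sphere} gives
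\begin{equation}\label{eq:mean}
\Delta r\ge\gamma N\quad\text{on }S,\qquad\text{where }\gamma=\eps/16.
\end{equation}

We now prove the three estimates described in the introduction.

\begin{lemma}\label{lem:interior}
We have $\mu_1(\Omega)>4N$. If $u:\Omega\to X$ is harmonic and $E_u\le N$, then $\max_\Omega E_u\le C\max_{\partial\Omega}E_u$.
\end{lemma}

\begin{proof}
Let $b=d(\cdot,\partial\Omega)$. The Ricci curvature is nonnegative and the boundary has mean curvature at least $\gamma N$. By the comparison theorem for the distance to the boundary \cite{Kas}, $b\le1/\gamma$ and $\Delta b\le-\gamma N$. Thus $\psi=e^{5b/\gamma}$ satisfies $1\le\psi\le C$ and
\[
\Delta\psi\le(25/\gamma^2-5N)\psi<-4N\psi.
\]
If $\varphi$ is continuous and $\Delta\varphi\ge-4N\varphi$, it follows that $\varphi/\psi$ has no positive interior maximum. Applied to the first Dirichlet eigenfunction, this excludes $\mu_1(\Omega)\le4N$. By Lemma \ref{lem:bochner}, it also applies to $\varphi=E_u$.
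\end{proof}

\begin{lemma}\label{lem:chords}
There is $\eta\in(0,\eps/8]$, depending only on $\eps$, with the following property. If $u:\Omega\to X$ is the identity on $\partial\Omega$ and $\|du\|\le1+t$ with $0\le t\le1$, then $d(u(x),x)\le Ct$ for all $x\in S$ with $r(x)=R-\eta$.
\end{lemma}

\begin{proof}
Let $R-\eps/8\le r(x)\le R$. By \eqref{eq:mean}, the geodesic sphere through $x$ has a unit principal direction $\xi$ with principal curvature at least $\gamma$. Let $v$ be a unit vector within distance $\alpha$ of $\xi$ or of $-\xi$, and put $\varphi(\tau)=\frac12r(\exp_x\tau v)^2$. For $0\le\tau\le\eps/8$ this geodesic stays in $\{L-\eps<r\le\pi-\eps/4\}$, and Lemma \ref{lem:radial} gives
\[
\varphi'(0)\ge-\pi\alpha,\qquad\varphi''(\tau)\ge\gamma-C\alpha-C\tau.
\]
Choose $\tau_0\le\eps/8$ with $C\tau_0\le\gamma/4$, and then $\alpha$ with $C\alpha\le\gamma/4$ and $\pi\alpha\le\gamma\tau_0/8$. We get $\varphi(\tau_0)-\varphi(0)\ge\gamma\tau_0^2/8$. Set $\eta=\gamma\tau_0^2/(8\pi)$.

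Now let $r(x)=R-\eta$. Each of these geodesics first meets $\partial\Omega$ at a point $y$, after a time $\ell\le\tau_0$, and it lies in $S$ until then. Therefore $d(u(x),y)\le(1+t)\ell$. The radial segment from $x$ to $\partial\Omega$ shows that $u(x)=\exp_xY$ with $|Y|\le3\eta$. Since $d(\cdot,y)$ is convex on the ball of radius $\pi/2$ about $y$, we also have $d(u(x),y)\ge\ell-\ip Yv$. Hence $-\ip Yv\le t$.

The same holds for $-v$, so $|\ip Yv|\le t$. Taking $v=\xi$, and $v=\xi\cos\alpha+\xi'\sin\alpha$ for unit vectors $\xi'\perp\xi$, we conclude that $|Y|\le t+2t/\sin\alpha$.
\end{proof}

Let $A=\{R-\eta\le r\le R\}\subset S$. Fix a smooth function $\chi$ with $0\le\chi'\le1$ which is the identity on $[0,1]$ and constant on $[2,\infty)$. The truncated distance $\hat d=\chi\circ d\le2$ is smooth off the diagonal of $X\times X$.

\begin{lemma}\label{lem:collar}
Let $u:\Omega\to X$ be harmonic with $E_u\le N$ and $u=F_s$ on $\partial\Omega$. Let $m$ be the maximum of $\hat d(u,F_s)$ on $\{r=R-\eta\}$. Put $\beta=1$ if $s<1$ and $\beta=0$ if $s=1$. Then on $\partial\Omega$,
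\[
|du(\nu)-dF_s(\nu)|\le C\beta+\theta_Nm,\qquad\text{where }\theta_N=\frac{\gamma N/2}{e^{\gamma\eta N/2}-1}.
\]
If $s=1$ and $m=0$, then $u$ is the identity on $A$.
\end{lemma}

\begin{proof}
Consider two points at distance $d\in(0,2]$, and decompose tangent vectors at these points in a parallel eigenbasis of the Jacobi operator along the segment joining them. By the second variation formula, a pair of normal components $(\xi,\xi')$ with eigenvalue $\omega^2$ contributes
\[
\frac{\omega}{\sin\omega d}\big((\xi^2+\xi'^2)\cos\omega d-2\xi\xi'\big)\ge-\tan(d/2)\,(\xi^2+\xi'^2)
\]
to the Hessian of $d$. The tangential components contribute nothing. Hence $\nabla^2\hat d\ge-C\hat d$ off the diagonal.

Let $p=\hat d(u,F_s)$ on $A$. We have $|du|^2\le2N$. Lemma \ref{lem:radial} gives $|dF_s|^2\le CN$ and $|\tr\nabla dF_s|\le CN\beta$. By the chain rule there is $C_1$ such that
\[
\mathcal Lp\ge-C_1N\beta\quad\text{wherever }p>0,\qquad\mathcal L=\Delta+C_1N.
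\]
Put $b=R-r$. For $k>0$, \eqref{eq:mean} gives $\mathcal Le^{kb}\le(k^2-\gamma Nk+C_1N)e^{kb}$. Once $N>4C_1/\gamma^2$, this is negative for both $k_1=2C_1/\gamma$ and $k_2=\gamma N/2$. So
\[
\psi=\beta(e^{k_1b}-1)+m\,\frac{e^{k_2b}-1}{e^{k_2\eta}-1}
\]
satisfies $\psi\ge0$ and $\mathcal L\psi\le-C_1N\beta$ on $A$, and $\psi\ge p$ on $\partial A$. As $\mathcal Le^{k_1b}<0$, the function $(p-\psi)e^{-k_1b}$ has no positive interior maximum. Hence $p\le\psi$ on $A$, which proves the last assertion. Dividing by $b$ and letting $b\to0$ along a radial segment proves the first.
\end{proof}

\begin{corollary}\label{cor:existence}
If $\delta$ is small and $N$ is large in terms of $\eps$, there is a harmonic map $u:\Omega\to X$ with $E_u\le N$ which is the identity on $\partial\Omega$.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the set of $s\in[0,1]$ for which there is a harmonic map $u$ with $E_u\le N$ and $u=F_s$ on $\partial\Omega$. The constant map shows that $0\in\mathcal S$, and $\mathcal S$ is closed by Lemma \ref{lem:continuity}(1).

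Let $s\in\mathcal S$, with corresponding map $u$. By \eqref{eq:sphere}, at most $\delta N$ singular values of $du|_{T\partial\Omega}$ exceed $1$, and by Lemma \ref{lem:radial} they are at most $C$. Since $m\le2$ and $\theta_N\le1$, Lemma \ref{lem:collar} gives $|du(\nu)|\le C$. Now $du\,du^*$ is the sum of the corresponding operator for $du|_{T\partial\Omega}$ and of $du(\nu)\otimes du(\nu)$. So \eqref{eq:kyfan} gives $E_u\le C(\delta N+1)$ on $\partial\Omega$. By Lemma \ref{lem:interior}, a bound of the same form holds on $\Omega$.

The constant does not depend on $\delta$ or $N$. For small $\delta$ and large $N$ we therefore have $E_u\le N/2$. Since $|du|^2\le2N<\mu_1(\Omega)$, Lemma \ref{lem:continuity}(2) shows that $\mathcal S$ is open. Thus $1\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $u$ from Corollary \ref{cor:existence}, and let $m\le2$ be as in Lemma \ref{lem:collar} with $s=1$. Recall that $\theta_N\to0$ as $N\to\infty$. On $\partial\Omega$, the vector $n=du(\nu)$ satisfies $|n-\nu|\le\theta_Nm\le1$, and
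\[
du\,du^*-1=n\otimes n-\nu\otimes\nu.
\]
By \eqref{eq:kyfan}, $E_u\le(|n|+1)|n-\nu|\le3\theta_Nm$ there. Lemma \ref{lem:interior} now gives
\[
\|du\|\le1+C\theta_Nm\quad\text{on }\Omega,
\]
and then Lemma \ref{lem:chords} gives $m\le C\theta_Nm$. For large $N$ this forces $m=0$.

It follows that $\|du\|\le1$ on $\Omega$, and that $u$ is the identity on $A$. By Lemma \ref{lem:bochner}, $|du|^2$ is subharmonic. It attains its maximum $N$ on $A$, so it is constant, and $u$ is a local isometry. Together with $\iota^{-1}$, it defines a local isometry $M\to X$. This is a covering, hence an isometry. Its inverse agrees with $\iota$ on $\{r>R\}$, and therefore on the connected set $X\setminus D$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:alldim}}

To apply Theorem \ref{thm:general}, we count the large eigenvalues of the Jacobi operator.

\begin{proposition}\label{prop:roots}
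There is an absolute constant $C$ such that, if $X$ is irreducible and $v$ is a unit vector, at most $C\sqrt N$ of the $\omega_i(v)$ exceed $\pi/(2L(X))$.
\end{proposition}

\begin{proof}
We may disregard the spheres and the finitely many exceptional spaces. Let $X$ have rank $p$, and choose a maximal flat tangent to $v$. The nonzero $\omega_i(v)$ are the nonzero numbers $|\alpha(v)|$, where $\alpha$ runs over the positive restricted roots with multiplicity. The longest root has length $1$.

We use the classification \cite[Chapter X]{Hel}. In orthonormal coordinates, of which there are at most $p+1$, the positive roots are among $c(e_i\pm e_j)$, $ce_i$ and $2ce_i$, for some $c\le1$. All multiplicities are at most $4$, except those of the roots $ce_i$ of the Grassmannians. For complex and quaternionic Grassmannians, $2ce_i$ is a root, so $c=1/2$. For real Grassmannians of rank at least two, $c=1/\sqrt2$. In both cases $|cv_i|\le\pi/(2L(X))$, so these roots contribute nothing to the count.

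A root with $|\alpha(v)|>1/2$ involves a coordinate with $|v_i|>1/4$. There are fewer than $16$ such coordinates, and each occurs in at most $2p+2$ positive roots. So the count is at most $128(p+1)$, while $N\ge p^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\eps<\frac12$. For large $N$, Proposition \ref{prop:roots} and Theorem \ref{thm:general} show that the ball of radius $L(X)-\eps$ is Ricci rigid. So are smaller balls, because their complements are connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
If $D$ has empty interior, then $g=g_0$. If $X$ is a sphere, then $D$ lies in a closed hemisphere. By the theorem of Hang and Wang quoted in the introduction, $g$ then has constant curvature $1$. If $X$ is $\CP^n$ or $\HP^n$ and $n$ is large, apply Proposition \ref{prop:jung} and Theorem \ref{thm:main} with $\eps=\eps_0$.
\end{proof}

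For Theorem \ref{thm:alldim} there is no shell on which the metric is known. As in \cite{HW}, we use convexity to examine a boundary maximum of the gradient.

\begin{proof}[Proof of Theorem \ref{thm:alldim}]
Let $B=\{r\le R\}$, and identify $\partial\Omega$ with $\partial B$ by $f$. The second fundamental forms $\II$ of $\partial\Omega$ and $\II_0$ of $\partial B$ satisfy $\II\ge\II_0\ge\cot R$. Let $\nu$ and $\nu_0$ be the respective normals. If $u=F_s$ on $\partial\Omega$, then for $\xi\in T\partial\Omega$,
\begin{equation}\label{eq:hess}
\nabla du(\xi,\xi)=\nabla dF_s(\xi,\xi)+\II(\xi,\xi)\,du(\nu)-\II_0(\xi,\xi)\,dF_s(\nu_0).
\end{equation}

\begin{claim*}
Let $s<1$. If $u$ is harmonic, $u=F_s$ on $\partial\Omega$ and $\|du\|\le1$, then $\|du\|<1$ everywhere.
\end{claim*}

\begin{proof}[Proof of Claim]
Otherwise, by Lemma \ref{lem:bochner}, $\|du\|=1$ at some $x\in\partial\Omega$. Choose unit vectors $v,w$ with $du_x(v)=w$, $du_x^*(w)=v$ and $\sigma:=\ip v\nu\ge0$. The symmetric form $\Theta=\ip{\nabla du(\cdot,\cdot)}w$ on $T_x\Omega$ has trace zero. Extend $v$ to a unit vector field with $\nabla v=0$ at $x$. Then $|du(v)|^2$ is maximal at $x$, so
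\begin{equation}\label{eq:bdrymax}
\Theta(v,\xi)=0\quad\text{for }\xi\in T_x\partial\Omega,\qquad\Theta(v,v)=\sigma\Theta(v,\nu)\ge0.
\end{equation}
Let $\zeta=dF_s^*(w)$ and $\sigma_0=\ip\zeta{\nu_0}$. With $\Lambda$ as in Lemma \ref{lem:radial}(2), we have $|\zeta|\le\Lambda<1$. The vectors $\zeta$ and $v$ have the same tangential part, so
\[
\sigma^2=\sigma_0^2+1-|\zeta|^2\ge(\sigma_0+1-|\zeta|)^2.
\]
Hence $\sigma>0$ and $\sigma-\sigma_0\ge1-\Lambda$. For a unit vector $\xi\in T_x\partial\Omega$, \eqref{eq:hess} and Lemma \ref{lem:radial}(2) give
\[
\Theta(\xi,\xi)\ge(1-\Lambda)\cot R-|\nabla dF_s(\xi,\xi)|>0.
\]
Since $v$ and $T_x\partial\Omega$ span $T_x\Omega$, \eqref{eq:bdrymax} shows that $\Theta$ is positive semidefinite and nonzero. This contradicts $\tr\Theta=0$.
\end{proof}

By Reilly's theorem \cite{Rei}, $\Ric_g\ge\lambda g$ and mean convexity of the boundary imply $\mu_1(\Omega)\ge N\lambda/(N-1)>\lambda$. Consider the set of $s\in[0,1)$ for which $F_s|_{\partial B}$ has a harmonic extension to $\Omega$ with $\|du\|\le1$. It contains $0$, and by the Claim and Lemma \ref{lem:continuity} it is open and closed. Letting $s\to1$, we obtain a harmonic extension $u$ of $f$ with $\|du\|\le1$.

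As $du$ is isometric on $T\partial\Omega$, we have $du(\nu)=c\,\nu_0$ for a function $c\le1$. For a unit vector $\xi\in T\partial\Omega$, the value $|du(\xi)|=1$ is maximal, so
\[
0\le\ip{\nabla du(\nu,\xi)}{du(\xi)}=c\,\II_0(\xi,\xi)-\II(\xi,\xi).
\]
Hence $c=1$, $\II=\II_0$, and equality holds. Now \eqref{eq:hess} gives $\nabla du(\xi,\xi)=0$, and harmonicity gives $\nabla du(\nu,\nu)=0$. So the subharmonic function $|du|^2$ attains its maximum $N$ on $\partial\Omega$ with vanishing normal derivative. By the Hopf lemma it is constant, and $u$ is a local isometry.

Glue $\Omega$ to $\{r\ge R\}\subset X$ along $f$. Then $u$ and the identity define a covering of $X$ by a closed connected manifold. This covering is bijective, so $u$ maps $\Omega$ isometrically onto $B$.
\end{proof}

\section{Examples}\label{sec:examples}

We now prove Theorem \ref{thm:example}. The idea is to raise the Ricci curvature in a thin shell, and to fill the inside of the shell with one of the $U(n)$-invariant Einstein metrics of B\'erard-Bergery and Page--Pope \cite[Chapter 9]{Bes}, \cite{PP}. For a suitable position of the shell, the result is smooth at the center.

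Let $x=\sin^2(r/2)$, so that $\{x=1\}$ is a hyperplane and $\{1-x<\sin^2(\eps/2)\}$ is its $\eps$-neighborhood. We deform the metric $g_0/4$, whose Einstein constant is $2n+2$. Write the round metric of $S^{2n-1}$ as $\sigma^2+\check g$, where $\sigma$ is the connection form of the Hopf fibration, and consider
\[
g=\frac{dx^2}{4Pp}+P\sigma^2+x\check g,\qquad p=1+xq,
\]
where $P$ and $q$ are functions of $x$. The choice $P=P_0:=x(1-x)$, $q=0$ gives $g_0/4$.

\medskip\noindent\textbf{The Ricci tensor.}
For a metric $d\rho^2+a^2\sigma^2+b^2\check g$, the Ricci eigenvalues in the radial, fiber and horizontal directions are, with $k=2n-2$,
\[
-\frac{\ddot a}a-k\frac{\ddot b}b,\qquad
-\frac{\ddot a}a-k\frac{\dot a\dot b}{ab}+k\frac{a^2}{b^4},\qquad
-\frac{\ddot b}b-\frac{\dot a\dot b}{ab}+\frac{2n-(k-1)\dot b^2}{b^2}-\frac{2a^2}{b^4}.
\]
Write these as $2n+2+S_i$ for $i=0,1,2$. Define $U$, $Y$ and $W$ by
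\begin{equation}\label{eq:ode1}
\begin{gathered}
pP'+\Big(\frac{p'}2+\frac{(n-2)p+1}x\Big)P=n-(n+1)x-U,\\
q'=\frac{Y}{P^2x^{2n-2}},\qquad W=Px^{2n-3}.
\end{gathered}
\end{equation}
Substituting $a^2=P$, $b^2=x$ and $d/d\rho=2\sqrt{Pp}\,d/dx$, we find
\begin{equation}\label{eq:ode2}
Y'=W(S_1-2U'),\qquad S_2=2U/x,\qquad S_0=S_1-(2n-2)Pq'.
\end{equation}
Thus $\Ric_g\ge(2n+2)g$ as soon as $U\ge0$, $S_1\ge0$ and $Y\le0$.

To recognize smoothness at $x=0$, put
\[
Z=\frac{x^{n-1}P}{\sqrt p}-I(x,q),\qquad I(x,q)=\int_0^x\frac{s^{n-1}(n-(n+1)s)}{(1+qs)^{3/2}}\,ds.
\]
The standard metric has $Z=0$, and \eqref{eq:ode1} gives
\begin{equation}\label{eq:Z}
Z'=-x^{n-1}p^{-3/2}(U+xPq')-q'\,\partial_qI.
\end{equation}

\medskip\noindent\textbf{Construction of the shell.}
Let $x_*=1-\frac3{(n+1)(2n+1)}$. Since $x_*>\frac{2n-2}{2n-1}$, we can choose
\[
\tfrac{2n-2}{2n-1}<x_0<z_-<x_*<z_+<x_1<1-\sin^2(\eps/2).
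\]
On $[x_0,x_1]$, the function $W_0=P_0x^{2n-3}$ satisfies $W_0>0$ and $W_0'<0$. For small $h>0$, let $\phi\ge0$ be a smooth function supported in $(0,h)$ with integral $1$. Given $z\in[z_-,z_+]$ and parameters $t,\tau$ that are small in terms of $h$, prescribe
\[
U(x)=\tau\phi(z-x),\qquad S_1(x)=t\phi(x-z).
\]
Then \eqref{eq:ode1} and the first equation of \eqref{eq:ode2} form a first order system for $(P,q,Y)$. Solve it on $[x_0,1)$, with $(P,q,Y)=(P_0,0,0)$ for $x\ge x_1$. For small parameters, $W>0$ and $W'<0$ still hold on $[x_0,x_1]$. Integration by parts gives
\[
Y(x_0)=-t\int W\phi(x-z)\,dx-2\tau\int W'\phi(z-x)\,dx.
\]
By the implicit function theorem, there is a smooth function $t(\tau,z)$ with $t(0,z)=0$ for which $Y(x_0)=0$. The formula shows that $t>0$ when $\tau>0$, and that $\partial_\tau t(0,z)$ stays bounded as $h\to0$. With this choice of $t$,
\begin{equation}\label{eq:Y}
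Y(x)=\begin{cases}
-2WU+2\int_{x_0}^xW'U,&x\le z,\\[2pt]
-\int_x^{x_1}WS_1,&x\ge z.
\end{cases}
\end{equation}
For $\tau>0$ we thus have $U\ge0$, $S_1\ge0$ and $Y\le0$.

It remains to choose $z$ so that $Z(x_0)=0$. By \eqref{eq:Y}, $\partial_\tau Y|_{\tau=0}$ differs from $-2W_0\phi(z-x)$ by a function that is supported in $[z-h,z+h]$ and bounded independently of $h$. Moreover
\[
\partial_qI(x,0)=-\frac32\Big(\frac{nx^{n+1}}{n+1}-\frac{(n+1)x^{n+2}}{n+2}\Big).
\]
Differentiate \eqref{eq:Z} with respect to $\tau$ and integrate over $[x_0,x_1]$. Since $Z(x_1)=0$, we obtain
\[
\lim_{h\to0}\partial_\tau Z(x_0)\big|_{\tau=0}=-z^{n-1}-\frac{2\,\partial_qI(z,0)}{z^2(1-z)}=\frac{(2n+1)z^{n-1}}{(n+2)(1-z)}\,(x_*-z).
\]
Fix $h$ small, and then $\tau>0$ small. Then $Z(x_0)$ is positive for $z=z_-$ and negative for $z=z_+$, so it vanishes for some $z$ in between.

\medskip\noindent\textbf{Closing up the metric.}
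Continue the solution to $(0,x_0]$ by
\[
q\equiv q(x_0),\qquad P=x^{1-n}\sqrt{1+qx}\;I(x,q).
\]
This solves the system with $U=S_1=Y=0$. It joins smoothly at $x_0$, because $Y(x_0)=Z(x_0)=0$ and $U$, $S_1$ vanish near $x_0$. As $q$ is small, $P/x$ is smooth and positive on $[0,x_0]$, and it equals $1$ at $x=0$. In the chart $\zeta\in\mathbb C^n$ at $o$ with $x=|\zeta|^2$, the metric $g$ differs from the Euclidean metric by
\[
\Big(\frac1{4Pp}-\frac1{4x}\Big)dx^2+\frac{P-x}{x^2}(x\sigma)^2.
\]
Both coefficients are smooth in $x$, and $dx$ and $x\sigma$ are smooth forms on $\mathbb C^n$. So $g$ is a smooth metric on $\CP^n$ with $\Ric_g\ge(2n+2)g$, and it equals $g_0/4$ on $\{x\ge x_1\}$. It is not Einstein, since $S_2$ vanishes on that set but not identically. The metric $4g$ proves Theorem \ref{thm:example}.\qed

\begin{thebibliography}{CLTZ}

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.

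\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BMN]{BMN} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011), 175--197.

\bibitem[CLTZ]{CLTZ} S. Cecchini, S. Lockman, T. Tony and R. Zeidler, \emph{Scalar curvature rigidity for compact symmetric spaces}, arXiv:2612.31341.

\bibitem[CE]{CE} J. Cheeger and D. Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, 1975.

\bibitem[CINS]{CINS} C. Connell, M. Islam, T. Nguyen and R. Spatzier, \emph{Rigidity of compact rank one symmetric spaces}, arXiv:2406.00558.

\bibitem[Cor]{Cor} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.

\bibitem[ES]{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

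\bibitem[HW]{HW} F. Hang and X. Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. 19 (2009), 628--642; see also arXiv:0711.4595.

\bibitem[Hel]{Hel} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kas]{Kas} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem[LT]{LT} M.-C. Lee and L.-F. Tam, \emph{Rigidity of Lipschitz map using harmonic map heat flow}, arXiv:2207.11017.

\bibitem[LTW]{LTW} M.-C. Lee, L.-F. Tam and J. Wan, \emph{Rigidity of area non-increasing maps}, arXiv:2312.10940.

\bibitem[LW]{LW} M.-C. Lee and J. Wan, \emph{Rigidity of contracting map using harmonic map heat flow}, arXiv:2306.12258.

\bibitem[PP]{PP} D. N. Page and C. N. Pope, \emph{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity 4 (1987), 213--225.

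\bibitem[Rei]{Rei} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem[SZ]{SZ} V. Schroeder and W. Ziller, \emph{Local rigidity of symmetric spaces}, Trans. Amer. Math. Soc. 320 (1990), 145--160.

\end{thebibliography}

\end{document}
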